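\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sbb}{\mathbb S}
\newcommand{\dd}{\mathrm d}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\title{Lorentzian foliations on $3$-manifolds\\ without a completeness hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the transverse completeness of a one-dimensional Lorentzian foliation of a closed $3$-manifold depends only on the manifold. Up to finite cover, the foliation is Riemannian or algebraic Anosov if and only if the manifold is a torus bundle or a circle bundle with non-zero Euler number. On any other manifold it has hyperbolic closed leaves of both signs, and it is Riemannian outside the closure of the invariant manifolds of finitely many such leaves.
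\end{abstract}

\noindent{\small\sl Keywords: Lorentzian foliation, transverse completeness, Anosov flow, circle bundle}\\
{\small\sl Mathematical subject classification: 53C12; 53C50; 57R30; 37D20}

\noindent\hrulefill

\section{Introduction}

A \emph{Lorentzian flow} is a one-dimensional foliation whose normal bundle carries a holonomy invariant Lorentzian metric. C.~Boubel, P.~Mounoud and C.~Tarquini \cite{BMT} studied these flows on closed $3$-manifolds. They call such a flow \emph{transversely complete} when its lift to the bundle of transverse frames is a complete transversely parallelizable foliation in the sense of P.~Molino \cite{Mol}. Their main theorem says that a transversely complete Lorentzian flow is, up to finite cover, either Riemannian or smoothly equivalent to an \emph{algebraic Anosov flow}. The latter means, up to finite covers and quotients, the geodesic flow of a hyperbolic surface or the suspension of a hyperbolic automorphism $A$ of $\T^2$, whose mapping torus is denoted by $\T^3_A$. This result relies on a theorem of \'E.~Ghys \cite{Gh}, and the Riemannian flows were listed by Y.~Carri\`ere \cite{Car}.

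Completeness cannot simply be dropped: \cite[\S 6]{BMT} contains counterexamples on $\Sigma\times\Sbb^1$, where $\Sigma$ is a surface of genus at least $2$. The other classification results that we know of also need an additional hypothesis. A.~Zeghib \cite{Ze} treats the flows generated by Killing fields, and N.~Zhukova and N.~Chebochko \cite{ZC} assume that there is an Ehresmann connection.

Here we make no assumption on the flow. It turns out that completeness is a property of the underlying manifold.\medskip

\noindent{\bf Theorem \ref{main}} (short form) {\slshape A Lorentzian flow on a closed connected $3$-manifold $M$ is, up to finite cover, Riemannian or smoothly equivalent to an algebraic Anosov flow if and only if $M$ is finitely covered by a torus bundle over the circle or by a circle bundle with non-zero Euler number over a surface of genus at least $2$.}\medskip

Thus, if one Lorentzian flow on $M$ is transversely complete, all of them are, and the list of \cite{BMT} contains every Lorentzian flow of the manifolds that occur in it. The transverse metric is essential. A transverse conformal Lorentzian structure amounts to a pair of transverse codimension $1$ foliations, and S.~Matsumoto and T.~Tsuboi \cite{MT} found such pairs on unit tangent bundles whose intersection is neither Riemannian nor Anosov.

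The first step of the proof holds on every closed $3$-manifold. Once orientations are fixed, a hyperbolic closed leaf has a \emph{sign}, which tells which of the two isotropic directions it expands.\medskip

\noindent{\bf Theorem \ref{alternative}} (short form) {\slshape A Lorentzian flow without hyperbolic closed leaves is Riemannian. If it has such leaves and they all have the same sign, it is smoothly equivalent to an algebraic Anosov flow.}\medskip

We then describe the remaining flows. Each of them is Riemannian outside the closure of the stable and unstable manifolds of \emph{finitely many} closed leaves (Theorem \ref{structure}). On $\Sigma\times\Sbb^1$ this closure is always a finite union of tori made of Reeb annuli, as in the examples of \cite{BMT} (Theorem \ref{bundles}). We do not classify the incomplete flows up to conjugacy, and we do not determine all the manifolds which carry them.

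The proofs rest on the study of non-separated orbits in the universal cover. That such orbits are asymptotic to closed ones has close precedents: the periodicity of boundary leaves, due to S.~Newhouse and J.~Palis \cite{NP}, whose argument we adapt, the theorem of S.~Fenley \cite{Fe} on branching in Anosov foliations, and the work of Fenley and R.~Potrie \cite{FP} on transverse foliations with Gromov hyperbolic leaves. Our leaves need not be hyperbolic. We use instead the affine parameters of the lightlike geodesics.\medskip

\noindent{\bf Structure of the article.} Section \ref{sec-def} sets up the tools. Section \ref{sec-alt} proves Theorem \ref{alternative}, and section \ref{sec-str} describes the incomplete flows. Section \ref{sec-bun} treats torus bundles and circle bundles. Section \ref{sec-cla} gives the classification and its corollaries.\medskip

\noindent{\bf Conventions.} Everything is of class $C^\infty$, and $M$ is a closed connected $3$-manifold. The classical theorems of Haefliger, Novikov, Sacksteder and Kopell on codimension $1$ foliations can be found in \cite{CC}.

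\section{Definitions and first properties}\label{sec-def}

\subsection{The forms and the cocycle}

We call a Lorentzian flow $\FF$ \emph{oriented} if its leaves are oriented and the isotropic directions of its normal bundle form two oriented line bundles. This holds on a cover of degree at most $8$, and \emph{we assume it until section \ref{sec-cla}}. By \cite[Proposition 7.1]{BMT} there are $1$-forms $\omega_1,\omega_2,\theta$ with
$$T\FF=\ker\omega_1\cap\ker\omega_2,\qquad \dd\omega_1=\theta\wedge\omega_1,\qquad \dd\omega_2=-\theta\wedge\omega_2 .$$
Differentiating shows that $\dd\theta$ is a multiple of $\omega_1\wedge\omega_2$. Let $X$ be a non-vanishing vector field directing $\FF$, with flow $\varphi^t$, and set $u(q,t)=\int_0^t\theta(X)(\varphi^sq)\,\dd s$. Then
$$(\varphi^t)^*\omega_1=e^{u(\cdot,t)}\omega_1,\qquad(\varphi^t)^*\omega_2=e^{-u(\cdot,t)}\omega_2,$$
and $\varphi^t$ preserves a volume form. A closed orbit $p$ is hyperbolic exactly when $\int_p\theta\neq0$. We call it \emph{positive} or \emph{negative} according to the sign of this integral. We will use three symmetries: reversing $X$, changing the sign of one $\omega_i$, and exchanging the indices, which turns $\theta$ into $-\theta$.

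The \emph{lightlike foliations} $\GG_i$, tangent to $\ker\omega_i$, have no Reeb component \cite[Proposition 6.3]{BMT}, and their compact leaves are tori. By Novikov's theorem the leaves of their lifts $\wt\GG_i$ to the universal cover $\wt M$ are properly embedded planes, and each of them meets a transverse arc at most once. The form $\theta$ is closed along the leaves. The holonomy of $\GG_2$ along a loop $\gamma$ has derivative $\exp(-\int_\gamma\theta)$.

Choose vector fields $Y_1,Y_2$ with $\omega_i(Y_j)=\delta_{ij}$, and denote their flows by $\psi_1^s,\psi_2^s$. Thus $Y_1$ is tangent to $\GG_2$ and transverse to $\GG_1$. The length of a $Y_i$-arc will mean its duration. Multiplying the $\omega_i$ by a large constant, we arrange that $|\theta(Y_i)|\le1$.

\subsection{Sliding inside the lightlike leaves}

On a leaf $L$ of $\wt\GG_2$ write $\theta=\dd h$ and put $w=e^{-h}$. The form $w\,\omega_1$ is closed on $L$, so
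$$w\,\omega_1=\dd\xi$$
for a submersion $\xi:L\to\R$. The orbits in $L$ are the components of the levels of $\xi$, hence are properly embedded lines, and $w(\varphi^tq)=e^{-u(q,t)}w(q)$. We call \emph{sliding} the local flow $\sigma^r$ of $Y_1/w$ on $L$. It satisfies $\xi\circ\sigma^r=\xi+r$.

\begin{lem}\label{slide}
Let $q\in L$.
\begin{enumerate}
\item The point $\sigma^rq$ is defined for $|r|<w(q)$. Whenever it is defined, $|w(\sigma^rq)-w(q)|\le|r|$.
\item For $|r|\le w(q)/2$ we have $\sigma^rq=\psi_1^{s(r)}q$, with $s(0)=0$ and $\frac{2}{3w(q)}\le s'(r)\le\frac2{w(q)}$. In particular these points cover the arc $\psi_1^{[-1/3,1/3]}q$.
\item If $\sigma^r$ is defined on a compact orbit arc, it maps it onto an orbit arc and respects the orientation. The same holds for an orbit or a half-orbit on which $\inf w>|r|$.
\end{enumerate}
\end{lem}

\begin{proof}
The derivative of $w$ along $Y_1/w$ is $-\theta(Y_1)$, and $Y_1$ is complete. This gives 1 and 2. For 3, note that $\sigma^r$ permutes the levels of $\xi$. If $\inf w>|r|$ on a half-orbit, $\sigma^r$ moves its points by a bounded distance, so the image is again proper.
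\end{proof}

The same construction applies to a leaf of $\wt\GG_1$, with $w=e^{h}$, $\omega_2$ and $Y_2$. We speak of sliding along $Y_1$ or along $Y_2$.

\subsection{The Riemannian locus}

The \emph{oscillation} $\osc(q)=\sup_{s,t}|u(q,t)-u(q,s)|\in[0,\infty]$ is invariant under the flow and lower semicontinuous. Set
$$U=\{\osc<\infty\},\qquad\Lambda=M\setminus U .$$
For $U=M$, the fact that $\FF$ is Riemannian is a theorem of R.~Wolak, already used in \cite[\S3]{BMT}. We need a local version.

\begin{prop}\label{locus}
The set $U$ is open, $\osc$ is continuous and proper on it, and $\FF|_U$ is transversely parallelizable, hence Riemannian. If $U\ne M$, each component of $U$ is one of the following:
\begin{enumerate}
\item a circle bundle over a surface, whose fibres are the orbits;
\item a product $\T^2\times\R$, in which every $\T^2\times\{s\}$ is invariant and carries an irrational linear foliation whose slope does not depend on $s$.
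\end{enumerate}
\end{prop}

\begin{proof}
Let $q\in U$. By Lemma \ref{slide}, a small sliding along $Y_1$ or $Y_2$ is defined on the whole lifted orbit of $q$ and changes $\log w$ uniformly little. Hence $U$ is open, and $\osc$ and $\bar u=\sup_tu(\cdot,t)$ are continuous on it. The sets $\{\osc\le C\}$ are compact by semicontinuity.

Consider on $U\times\R$ the flow $(q,s)\mapsto(\varphi^tq,s+u(q,t))$. The forms $e^{-s}\omega_1$, $e^s\omega_2$ and $\dd s-\theta$ are basic for it. Vector fields $Z_1,Z_2,Z_3$ dual to them therefore have local flows which permute the orbits. The functions
$$b_n=\max(0,1-|s+\bar u|)\,\max(0,1-|\osc-n|),\qquad n\ge0,$$
are continuous first integrals with compact support. Average $b_n\circ e^{r_1Z_1}e^{r_2Z_2}e^{r_3Z_3}$ against a smooth probability density concentrated near $0\in\R^3$. This gives a smooth first integral $\beta_n\ge0$. We may assume that it is $\frac14$-close to $b_n$ and supported in $\{|s+\bar u|<2,\ |\osc-n|<2\}$. The sum $\beta=\sum\beta_n$ is locally finite and is not identically zero on any line $\{q\}\times\R$. So
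$$\mu(q)=\int s\,\beta(q,s)\,\dd s\Big/\int\beta(q,s)\,\dd s$$
is smooth, and $\mu(\varphi^tq)=\mu(q)+u(q,t)$. The forms $e^{-\mu}\omega_1$ and $e^{\mu}\omega_2$ are basic and give the parallelism.

Multiplying the dual vector fields by the compactly supported first integrals $\int\beta_n\,\dd s$ makes them complete. Molino's theorem \cite[Theorem 4.2]{Mol} then applies to each component of $U$: the orbit closures are the fibres of a locally trivial fibration, and $\FF$ induces on each fibre a Lie foliation with dense leaves. Here the fibres are compact. If $U\neq M$ the component is not compact, so they have dimension $1$ or $2$. In dimension $2$ the base is $\R$, and each fibre is a torus foliated by a closed form with dense leaves. The slope is continuous and irrational, hence constant.
\end{proof}

\section{The alternative: Riemannian, Anosov, or both signs}\label{sec-alt}

\begin{thm}\label{alternative}
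An oriented Lorentzian flow $\FF$ on $M$ satisfies exactly one of the following.
\begin{enumerate}
\item[\bf(a)] It has no hyperbolic closed orbit, and it is Riemannian.
\item[\bf(b)] It has hyperbolic closed orbits, all of the same sign, and it is smoothly equivalent to an algebraic Anosov flow.
\item[\bf(c)] It has hyperbolic closed orbits of both signs, and the leaf space of its lift to $\wt M$ is not Hausdorff.
\end{enumerate}
\end{thm}

The proof uses two notions, which have symmetric versions for $\GG_1$.

\begin{defi}
Let $L$ be a leaf of $\wt\GG_2$ and let $R>1$. An \emph{$R$-hump} of $\GG_2$ is a compact orbit arc $c\subset L$ such that $w\ge R\min_cw$ at both ends of $c$. A \emph{break} of $\GG_2$ is a pair $(a,b)$ of points of $L$ lying on different orbits, such that $\sigma^rb$ is on the forward orbit of $\sigma^ra$ for all small $r\neq0$ of one given sign.
\end{defi}

We show that large humps produce breaks, that breaks produce closed orbits of both signs, and that the absence of large humps forces hyperbolicity.

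\subsection{Humps produce breaks}

\begin{lem}\label{bounded}
If $\inf w>0$ on a leaf $L$ of $\wt\GG_2$, then $L$ projects into $U$.
\end{lem}

\begin{proof}
The sliding is complete on $L$ and permutes its orbits transitively. By Lemma \ref{slide}, if $w$ is bounded on one orbit of $L$, it is bounded on each of them. As $U$ is open, it is enough to prove that the closure of the projection $\ell$ of $L$ meets $U$.

Let $Z\subset\bar\ell$ be a minimal set of $\GG_2$. Suppose that a loop $\gamma$ in a leaf of $Z$ has $\int_\gamma\theta>0$. Its holonomy is a contraction, so the loops $\gamma^n$ lift to paths in $\ell$, with a common origin, along which the integral of $\theta$ tends to $+\infty$. This contradicts $\inf w>0$. So $Z$ has no hyperbolic holonomy. By Sacksteder's theorem \cite{Sa} it is not exceptional: it is a compact leaf or all of $M$. If it is a compact leaf, $\theta$ is exact on it and $Z\subset U$.

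Suppose that $Z=M$. A minimal set without hyperbolic holonomy carries a transverse invariant measure $\nu$ (see \cite{Sa} and \cite[\S1]{DK}). Here $\nu$ has full support and no atom. So there are $\delta,\delta'>0$ such that the $Y_2$-arcs of length $1/3$ have measure at least $\delta$, and those of length at most $\delta'$ have measure less than $\delta$. Take a compact orbit arc $c$ in a leaf of $\wt\GG_1$, and let $m$ be the minimum on $c$ of the function $w$ of that leaf. Slide $c$ along $Y_2$ for $0\le r\le m/2$. The points of $c$ sweep out arcs of equal measure. The arc swept out by a minimum point has length at least $1/3$, and the one swept out by $q\in c$ has length at most $m/w(q)$. Hence $w\le m/\delta'$ on $c$. As $c$ is arbitrary, $U=M$.
\end{proof}

So each point of $\Lambda$ is the origin of a path in its $\GG_2$-leaf along which $\int\theta>\log2$. This property is open, $\Lambda$ is compact, and $\osc$ is bounded outside any neighbourhood of $\Lambda$. We obtain constants $N_0$ and $A>1$ such that:
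\begin{itemize}
\item[$(*)$] if $q\in L$ and $\osc(q)\ge N_0$, there is a path in $L$ starting at $q$, along which $w<Aw(q)$ and $|\xi-\xi(q)|<Aw(q)$, and at the end of which $w<w(q)/2$.
\end{itemize}
We choose these constants so that they also work for $\GG_1$, and put $B=3A+e^{N_0}$.

\begin{lem}\label{hump}
Let $c\subset L$ be a $B$-hump going from $a$ to $b$, and let $m=\min_cw$. There is $r_*$ with $0<|r_*|\le2Am$ such that $\sigma^r$ is defined on $c$ for $r$ strictly between $0$ and $r_*$, and $(\sigma^{r_*}a,\sigma^{r_*}b)$ is a break.
\end{lem}

\begin{proof}
For $|r|\le2Am$ the points $\sigma^ra$ and $\sigma^rb$ are defined, and $w\ge(B-2A)m$ at these points. Suppose that $\sigma^r$ is defined on all of $c$ for all these $r$, and put $m(r)=\min_{\sigma^rc}w>0$. Let $r_1$ maximize $(2Am-|r|)/m(r)$, and write $m_1=m(r_1)$. Comparing with $r=0$ gives $2Am-|r_1|\ge2Am_1$, so that $m_1\le m$. If $|r-r_1|\le Am_1$, then $2Am-|r|\ge\frac12(2Am-|r_1|)$, and so $m(r)\ge m_1/2$. Therefore $w\ge m_1/2$ on the embedded rectangle
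$$Q=\bigcup_{|r-r_1|\le Am_1}\sigma^rc .$$
Let $q\in\sigma^{r_1}c$ satisfy $w(q)=m_1$. We have $\osc(q)\ge\log(B-2A)\ge N_0$, so $(*)$ gives a path starting at $q$. It avoids the two sides of $Q$ which are orbit arcs, since $|\xi-\xi(q)|=Am_1$ there. It avoids the other two sides, since $w\ge Am_1$ there. So it stays in $Q$. Yet it ends at a point where $w<m_1/2$, a contradiction.

The open interval of those $r$ for which $\sigma^r$ is defined on $c$ thus has an endpoint $r_*$ with $|r_*|\le2Am$. If $\sigma^{r_*}a$ and $\sigma^{r_*}b$ were joined by an orbit arc, a small sliding would map that arc onto some $\sigma^rc$, and $\sigma^{r_*}$ would be defined on $c$. So they form a break.
\end{proof}

\subsection{Breaks produce closed orbits}

\begin{lem}\label{closing}
Let $(a,b)$ be a break of $\GG_2$. The projection of $a$ lies on the stable manifold of a positive closed orbit, and that of $b$ on the unstable manifold of a negative one. These orbits lie in the $\GG_1$-leaves of $a$ and $b$ respectively. Only finitely many closed orbits arise from breaks in this way.
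\end{lem}

\begin{proof}
By the symmetries, it is enough to treat the point $a$, for the breaks such that $\sigma^rb$ follows $\sigma^ra$ for $0<r\le r_0$. Let $c_r$ be the orbit arc from $\sigma^ra$ to $\sigma^rb$. Each $c_r$ slides onto the nearby ones, so $c_{r'}=\sigma^{r'-r}c_r$ for all $r,r'\in(0,r_0]$.\medskip

\noindent{\bf The forward orbit of $a$.} Let $q$ belong to it. For small $r>0$ the arc $\sigma^r[a,q]$ starts at $\sigma^ra$ and does not contain $\sigma^rb$, so it lies in $c_r$. Consequently
\begin{equation}\label{inside}
\sigma^rq\ \text{ is defined and belongs to }c_r\text{ for all }r\in(0,r_0].
\end{equation}
It follows that $w(\varphi^ta)\to0$ as $t\to+\infty$. Indeed, fix $v>0$ and put $r=\min(v/2,r_0)$. By Lemma \ref{slide}, the points of the forward orbit where $w\ge v$ lie at bounded distance from the compact arc $c_r$, and the orbit is proper.

Say that $q\in M$ is an \emph{edge point} if
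$$u(q,t)\ge0\ \text{ for all }t\ge0,\qquad\text{and}\qquad\inf_{t\ge0}u(\psi_1^sq,t)<-2\ \text{ for all }s\in(0,1/3].$$
As $w(\varphi^ta)\to0$, there are times $t_k\to+\infty$ such that $q_k=\varphi^{t_k}a$ satisfies the first condition. For large $k$ it also satisfies the second. Indeed $\psi_1^sq_k=\sigma^rq_k$ with $0<r\le w(q_k)/2$, and $w\le\frac32w(q_k)$ at this point. By \eqref{inside} its forward orbit goes through $\sigma^rb$, where $w$ is bounded below independently of $k$.

If $q$ is an edge point, its forward orbit can be slid along $Y_2$, and Lemma \ref{slide} gives
\begin{equation}\label{floor}
u(q'',t)\ge-\log3\qquad\text{for all }t\ge0\text{ and all }q''\in J(q):=\psi_2^{[-1/3,1/3]}q .
\end{equation}

\noindent{\bf Nearby edge points lie in one plaque of $\GG_1$.} Consider cubical charts $(x,y,t)$ in which $X=\partial_t$, the forms $\omega_1,\omega_2$ are positive multiples of $\dd x,\dd y$, and $|u|\le1/2$ along the orbit segments. Cover $M$ by finitely many compact sets $D$, each lying in such a chart. We take them so small that, for $q,q'\in D$, the $Y_1$-arc through $q$ and the $Y_2$-arc through $q'$ reach the segment $\{x=x(q'),\,y=y(q)\}$ inside the chart and within length $1/4$.

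Let $q,q'\in D$ be edge points, and suppose that $x(q)<x(q')$. Then this segment contains a point $\psi_1^sq$ with $0<s\le1/4$, and a point of $J(q')$. By \eqref{floor}, $u(\psi_1^sq,t)\ge-\log3-\frac12>-2$ for all $t\ge0$, a contradiction. So $x(q)=x(q')$. In particular the orbit segment of $q'$ in the chart meets $\psi_2^{[-1/4,1/4]}q$.\medskip

\noindent{\bf Closing.} After extraction, the projections of the $q_k$ lie in one set $D$ and converge. Fix $k$ and let $l$ be large. By Lemma \ref{slide}, the holonomy of $\FF$ along $[q_k,q_l]$ maps $J(q_k)$ onto a $Y_2$-arc through $q_l$, with derivative at most $3e^{-u(q_k,t_l-t_k)}$. This bound tends to $0$. Projecting along the orbit segments of the chart, we obtain a return map $J(q_k)\to J(q_k)$ which is a strict contraction. Its fixed point lies on a positive closed orbit $p$, and all orbits through $J(q_k)$ are asymptotic to $p$. These include the orbit of $a$ and the orbits of all edge points of $D$. Hence $p$ depends only on $D$.
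\end{proof}

\subsection{End of the proof}

The next lemma is a variant of the argument of Ma\~n\'e, in the form due to T.~Barbot, given in \cite[\S3]{BMT}. We say that a hump lies in a subset of $M$ if its projection does.

\begin{lem}\label{nohump}
Let $K\subset\Lambda$ be compact and invariant, and suppose that it contains no $R$-hump of $\GG_1$ or $\GG_2$. Then $|u(\cdot,T)|>\log R$ on $K$ for some $T>0$, and $K$ is hyperbolic.
\end{lem}

\begin{proof}
There is $T$ such that $u$ oscillates by more than $3\log R$ along every orbit arc of duration $T$ in $K$. Otherwise the midpoints of longer and longer arcs would accumulate at a point of $K\cap U$. On such an arc, the maximum of $u$ exceeds the larger end value by less than $\log R$, and similarly for the minimum. So $|u(\cdot,T)|>\log R$. The sign of $u(\cdot,T)$ splits $K$ into two compact invariant sets, and each is hyperbolic by \cite[Lemma 3.4]{BMT}.
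\end{proof}

\begin{prop}\label{dichotomy}
Let $M'\subset M$ be a compact invariant set which meets $\Lambda$ and whose frontier, possibly empty, lies in $U$. Then either $\varphi^t$ is Anosov, or there is a break of $\GG_1$ or $\GG_2$ whose two points project into $M'$.
\end{prop}

\begin{proof}
Choose $R\ge B$ such that $(R-2A)/(1+2A)>e^{\osc}$ on the frontier of $M'$. Suppose that $M'$ contains an $R$-hump $c$, and apply Lemma \ref{hump}. On each of the arcs $\sigma^rc$ we have $\max w/\min w\ge(R-2A)/(1+2A)$. So these arcs never meet the frontier, and the break lies over $M'$.

Otherwise Lemma \ref{nohump} applies to $K=\Lambda\cap M'$, which is open and closed in $\Lambda$. Each $q\in K$ has a half-orbit along which $u\to-\infty$. Sliding it along $Y_1$ shows that $\psi_1^sq\in\Lambda$, hence $\psi_1^sq\in K$, for small $s$. As $K$ is closed, it is invariant under $\psi_1$. Using the other half-orbit, we see that it is invariant under $\psi_2$. Since $X,Y_1,Y_2$ span $TM$, we get $K=M$.
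\end{proof}

\begin{proof}[Proof of Theorem \ref{alternative}]
If $\Lambda=\emptyset$, we are in case (a) by Proposition \ref{locus}. Otherwise apply Proposition \ref{dichotomy} to $M'=M$. If $\varphi^t$ is Anosov, its weak foliations are $\GG_1$ and $\GG_2$, and its closed orbits all have the same sign. By the theorem of Ghys \cite{Gh}, a volume preserving Anosov flow with smooth weak foliations on a closed $3$-manifold is smoothly equivalent to an algebraic one. This is case (b). If there is a break, its two orbits are non-separated, and Lemma \ref{closing} gives case (c).
\end{proof}

\section{The structure of incomplete Lorentzian flows}\label{sec-str}

Proposition \ref{locus} describes the flow on $U$. We now turn to the complement.

\begin{thm}\label{structure}
For every oriented Lorentzian flow on $M$ there are finitely many hyperbolic closed orbits $p_1,\dots,p_k$ such that
$$\Lambda=\bigcup_{i=1}^k\overline{W^s(p_i)\cup W^u(p_i)} .$$
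In particular $\Lambda$ has finitely many connected components, and the transverse curvature is constant on each of them.
\end{thm}

\begin{proof}
The invariant manifolds of a hyperbolic closed orbit lie in the closed set $\Lambda$. Conversely, by the symmetries it is enough to approximate the points $q$ with $\sup_{t\ge0}u(q,t)=+\infty$. Lift $q$ to a leaf of $\wt\GG_2$ and put $m_t=\min_{0\le s\le t}w(\varphi^sq)$, so that $m_t\to0$.

Suppose first that $w(\varphi^tq)\ge Bm_t$ for arbitrarily large $t$. The corresponding arcs $[q,\varphi^tq]$ are eventually $B$-humps. By Lemmas \ref{hump} and \ref{closing}, a point $\sigma^rq$ with $|r|\le2Am_t$ lies on the stable manifold of one of the finitely many closed orbits of Lemma \ref{closing}. These points tend to $q$.

Suppose now that $w(\varphi^tq)<Bm_t$ for all large $t$. Then the $\omega$-limit set of $q$ lies in the compact invariant set
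$$K=\{q'\in\Lambda:\ u(q',t)-u(q',s)\ge-\log B\ \text{ whenever }s\le t\},$$
which does not depend on $q$. It contains no $2B$-hump, so it is hyperbolic by Lemma \ref{nohump}, with $u(\cdot,T)>0$. Let $K_0$ be the closure of the set of its recurrent points. By the Anosov closing lemma and the stable manifold theorem \cite{KH}, every point of $K_0$ is approximated by positive closed orbits whose local stable manifolds are discs of uniform size in leaves of $\GG_1$. By compactness we can select finitely many of these orbits so that, for every $q'$ near $K_0$, one of their stable manifolds meets $\{\psi_1^sq':|s|\le1/(3B)\}$.

The $\omega$-limit set of $q$ meets $K_0$, so we may take $q'=\varphi^tq$ with $t$ arbitrarily large. The arc $[q,q']$ can be slid for $|r|\le m_t/2$. Since $w(q')<Bm_t$, its endpoint then covers the above $Y_1$-arc. So some $\sigma^rq$ with $|r|\le m_t/2$ lies on one of the selected stable manifolds, and again these points tend to $q$.

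Finally, each of the $k$ sets of the statement is connected, and the transverse curvature, being a continuous first integral, is constant on it.
\end{proof}

\section{Torus bundles and circle bundles}\label{sec-bun}

In this section $M$ is a torus bundle over the circle, or a circle bundle over a closed orientable surface $\Sigma$ of genus at least $2$. In the second case $z\in\pi_1(M)$ denotes the class of the fibre, which is central. A \emph{Reeb annulus} is an invariant annulus, bounded by a positive and a negative closed orbit, whose interior orbits all go from one boundary component to the other.

\begin{thm}\label{bundles}
Suppose that $\FF$ is neither Riemannian nor Anosov. Then $M=\Sigma\times\Sbb^1$. The set $\Lambda$ is a finite union of compact lightlike leaves, each of which is a finite union of Reeb annuli. The set $U$ has finitely many components. Each is a product $\T^2\times\R$ of invariant tori carrying linear foliations of constant slope.
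\end{thm}

\subsection{Breaks lie in compact leaves}

The first lemma does not use the hypothesis on $M$.

\begin{lem}\label{branch}
If $(a,b)$ is a break of $\GG_2$, the leaves of $\wt\GG_1$ through $a$ and $b$ are distinct.
\end{lem}

\begin{proof}
We keep the notation $c_r$, $r>0$, of Lemma \ref{closing}. As $\sigma^{-r}$ is not defined on all of $c_r$, there is $v_r\in c_r$ with $w(v_r)\le r$. When $r\to0$, the point $v_r$ leaves every compact subset of $\wt M$, and the integral of $\theta$ along $c_r$ from $\sigma^ra$ to $v_r$ tends to $+\infty$.

Suppose that a path $e_0$ joins $a$ to $b$ in a leaf of $\wt\GG_1$. Push it into the leaf $P_r$ of $\wt\GG_1$ containing $c_r$. We get paths $e_r\to e_0$ going from $\sigma^ra$ to a point of the $Y_1$-arc through $b$. That point is $\sigma^rb$, since $P_r$ meets this arc only once. On the plane $P_r$ write $\theta=\dd h$ and $e^h\omega_2=\dd\eta$, with $h=\eta=0$ at $\sigma^ra$. Then $|\eta|\le C$ on the loop $c_r\cup e_r$, with $C$ independent of $r$, while $h(v_r)\to+\infty$.

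For small $r$ the arc $\psi_2^{[-1,1]}v_r$ misses $e_r$. It crosses $c_r$ exactly once, and $|\eta|\ge e^{h(v_r)-1}>C$ at both its ends. The loop has different winding numbers around these two ends, so one of them lies in a bounded component of its complement. Hence $\eta$ has a local extremum, which is impossible for a submersion.
\end{proof}

We will use the following results. They concern smooth transversely oriented codimension $1$ foliations without Reeb components.
\begin{enumerate}
\item[(F1)] If a foliation of $M$ has no compact leaf, the leaf space of its lift to $\wt M$ is a line. For torus bundles see \cite{Pl,GS}. For circle bundles, such a foliation is isotopic to one transverse to the fibres, by W.~Thurston and G.~Levitt \cite{Th,Le}.
\item[(F2)] If a foliation of $\T^2\times[0,1]$ is tangent to the boundary and has no compact leaf in the interior, its interior leaves have no holonomy \cite[Theorem 1]{MR}.
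\item[(F3)] In a circle bundle, a minimal set is isotopic to a lamination which is vertical (a union of fibres) or horizontal (transverse to them). This is M.~Brittenham's theorem \cite{Br} on essential laminations.
\end{enumerate}

\begin{lem}\label{compact}
If $(a,b)$ is a break of $\GG_2$, the leaves of $\GG_1$ through the projections of $a$ and $b$ are compact.
\end{lem}

\begin{proof}
Let $P,P'$ be the leaves of $\wt\GG_1$ through $a,b$. By symmetry it is enough to treat $P$. Its projection has hyperbolic holonomy by Lemma \ref{closing}. Suppose that it is not compact. The union of the compact leaves of $\GG_1$ is closed. Let $O$ be the component of its complement which contains the projection of $P$, and let $\wt O\supset P$ be the corresponding component of the preimage of $O$. We claim that \emph{the space of leaves of $\wt O$ is Hausdorff}.

The claim leads to a contradiction. The leaves $P_r$ converge to both $P$ and $P'$, and $P\neq P'$ by Lemma \ref{branch}. So $P'$ lies in the frontier of $\wt O$ and covers a torus. Its stabilizer $\Z^2$ preserves the germ of the family $(P_r)$, hence fixes its unique limit $P$ in $\wt O$. But the fundamental group of a non-compact surface does not contain $\Z^2$.

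If $O=M$ the claim is (F1). Otherwise $O$ is the interior of a compact manifold $\widehat O$ bounded by incompressible toral leaves. If $M$ is a torus bundle, $\pi_1(\widehat O)$ is solvable, so $\widehat O$ is finitely covered by $\T^2\times[0,1]$ \cite{EM}. Then (F2) contradicts the existence of hyperbolic holonomy in $O$.

So let $M$ be a circle bundle. Each boundary torus of $\widehat O$ is isotopic to a vertical one, so its fundamental group has a basis $(z,g)$. On the side of $O$, the holonomies of $z$ and $g$ have no common fixed point near the torus. Suppose that $z$ has fixed points arbitrarily near the torus. Then $g$ does not: otherwise the $g$-iterates of a fixed point of $z$, lying between two fixed points of $g$, would converge to a common one. So $g$ or $g^{-1}$ is a contraction, and Kopell's lemma gives:
\begin{itemize}
\item[$(**)$] near each boundary torus, the holonomy of $z$ in $O$ is trivial or has no fixed point.
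\end{itemize}

\noindent{\bf The element $z$ fixes no leaf of $\wt O$.} Let $\Omega\subset O$ be the union of the leaves whose lifts are fixed by $z$. A non-compact leaf with this property has a free fundamental group with non-trivial centre, so it is a cylinder. Suppose that $\Omega\neq\emptyset$, and let $Z\subset\overline\Omega$ be a minimal set.

If $Z$ were horizontal, a lifted leaf $E$ of $Z$ would separate $z^{-1}E$ from $zE$. This is impossible, because $z$-invariant leaves converging to $E$ converge to both $z^{-1}E$ and $zE$. So $Z$ is vertical by (F3). If it were exceptional, its leaves would be cylinders and the holonomy of $z$ would fix a transverse Cantor set pointwise, against Sacksteder's theorem. Also $Z\ne M$, since there are compact leaves. So $Z$ is a compact leaf.

Every leaf of $\overline\Omega\cap O$ therefore accumulates on a boundary torus of $\widehat O$, and so does $\Omega$. By $(**)$ this leaf lies in the interior of $\Omega$. Hence $\Omega=O$, and all leaves of $O$ are cylinders without holonomy. This contradicts the holonomy of the projection of $P$.\medskip

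\noindent{\bf Proof of the claim.} Near the frontier of $\wt O$ we can now find a leaf $E$ joined to $zE$ by a transverse arc. Let $W$ be the union of the leaves meeting this arc or one of its translates under $\langle z\rangle$. It is open and connected, and its space of leaves is a line. For any leaf $E'\subset W$, the set $W$ is the union of the leaves separating $z^{-n}E'$ from $z^nE'$ for some $n$. As $z$ is central, it follows that $gW$ equals $W$ or is disjoint from it, for each $g\in\pi_1(M)$ preserving $\wt O$. If they were disjoint, the component of $\wt M\setminus W$ containing $gW$ would be $z$-invariant, and so would its boundary, which is a leaf of $\wt O$. So $gW=W$.

By Novikov's theory, the set of points of $\widehat O$ accessible from an interior leaf by positive transversals is bounded by compact leaves, so it contains $O$. Thus every leaf of $\wt O$ lies on a transversal joining two translates of $E$ in $\wt O$, and separates them. It is therefore contained in $W$. So $W=\wt O$.
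\end{proof}

\subsection{The compact lightlike leaves}

\begin{lem}\label{tori}
A compact leaf $T$ of $\GG_2$ which meets $\Lambda$ is a finite union of Reeb annuli, and so lies in $\Lambda$. Each closed orbit of $T$ has a lift containing one of the two points of a break.
\end{lem}

\begin{proof}
Let $L$ be a lift of $T$. The abelian group $\pi_1(T)$ acts on $\xi$ by affine maps, whose linear parts give its action on $w$. These linear parts are not all trivial, since $T$ meets $\Lambda$. So there is a common fixed point, which we take to be $\xi=0$, and $f=\xi/w$ is a function on $T$. It vanishes somewhere, for otherwise $\log w$ would be bounded on each orbit. At its zeros $\dd f=\omega_1$, so they form finitely many closed orbits. These are essential and cut $T$ into annuli. They are hyperbolic: otherwise $\xi$ would descend to such an annulus and vanish on its boundary, and would have a critical point.

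Let $S\subset L$ be a closed strip covering one of the annuli. The function $\log w$ is proper on $S$, and $w\ge|\xi|/\max|f|$. So $w\to+\infty$ and $f\to0$ at both ends of each interior orbit. The backward end is therefore asymptotic to a positive boundary orbit and the forward end to a negative one. This is a Reeb annulus.

On an interior orbit, at level $\xi_0$, take a point far in the past and a point far in the future. The bound on $w$ shows that the arc between them can be slid to every level strictly between $\xi_0$ and $0$. As $|f|$ is small at the two points, $\sigma^{-\xi_0}$ is defined at them and sends them to the two different boundary lines of $S$. Their images form a break.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bundles}]
Let $\Delta\subset\Lambda$ be the union of the compact leaves of $\GG_1$ and $\GG_2$ which meet $\Lambda$. It is not empty, by Proposition \ref{dichotomy} and Lemmas \ref{closing} and \ref{compact}. It is closed, and each of its tori has hyperbolic holonomy, hence is isolated among the compact leaves of its foliation. So there are finitely many of them. They can meet only along closed orbits. By Lemmas \ref{tori} and \ref{compact}, \emph{both} lightlike leaves through a closed orbit of $\Delta$ belong to $\Delta$. Thus $\Delta$ consists of finitely many closed orbits and Reeb annuli, with four annuli attached to each orbit.\medskip

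\noindent{\bf A first integral near $\Delta$.} Let $T\subset\Delta$ be a leaf of $\GG_2$, with lift $L$ and with $\xi$ normalized as in Lemma \ref{tori}. Near $L$ put $x(\psi_2^sq)=\xi(q)$ for $q\in L$. This is a submersion defining $\wt\GG_1$. The holonomy group of $T$ is abelian and contains a hyperbolic germ. That germ is smoothly linearizable by Sternberg's theorem, and a smooth germ commuting with a linear contraction is linear. So near $L$ there is a submersion $y$ defining $\wt\GG_2$ and vanishing on $L$, which $\pi_1(T)$ multiplies by constants. Along $L$ we have $\dd x=e^{-h}\omega_1$, and we can normalize $y$ so that $\dd y=e^h\omega_2$. Near $T$ the pair $(x,y)$ is then well defined up to the maps
$$(x,y)\mapsto(e^sx,e^{-s}y),\qquad s\in\R .$$
We do the same for the leaves of $\GG_1$ in $\Delta$. Along a closed orbit the two constructions agree, because both linearize its return map and a linearizing coordinate is unique up to a factor.

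We obtain, near $\Delta$, a first integral $H=xy$ whose zero set is $\Delta$. For small $\varepsilon$, the set $V=\{|H|\le\varepsilon\}$ is a compact invariant regular neighbourhood of $\Delta$. The monodromy $s$ defines a class $\rho\in H^1(V;\R)$ which is non-zero on each closed orbit of $\Delta$. On a non-zero level of $H$, this class is represented by the non-singular closed form $\dd x/x$, which defines $\FF$ there. The components of these levels are thus tori with linear foliations. As $\dd x/x$ is an invariant non-vanishing multiple of $\omega_1$, the cocycle $u$ is bounded on each of them. So $V\setminus\Delta\subset U$.\medskip

\noindent{\bf The equality $\Lambda=\Delta$.} Let $M'$ be the closure of $M\setminus V$. If it met $\Lambda$, Proposition \ref{dichotomy} would give a break over $M'$. But all breaks project into $\Delta$, by Lemmas \ref{closing} and \ref{compact}. So $M'\subset U$.

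Apply Proposition \ref{locus} to a component $N$ of $M'$. Either $N$ is a product $\T^2\times[0,1]$ of tori with a constant irrational slope, or the orbits fibre $N$ over a compact orientable surface with boundary. In the second case $\GG_1$ induces on this surface a line field transverse to the boundary, so the surface is an annulus. In both cases $N\simeq\T^2\times[0,1]$, and the linear foliations of its two boundary tori have the same direction in $H_1(N;\R)$. This gives the description of $U$.\medskip

\noindent{\bf The manifold is not a torus bundle.} In a component of $\partial V$, every non-trivial homotopy class is represented by a multiple of a closed orbit or by a loop transverse to $\GG_1$. Neither is contractible in $M$. So $\partial V$ is incompressible, and $\pi_1(V_0)$ injects into $\pi_1(M)$ for each component $V_0$ of $V$. The description of $\Delta$ shows that $V_0$ is a circle bundle, having the closed orbits of $\Delta\cap V_0$ among its fibres, over a surface which retracts onto a finite four-valent graph. Hence $\pi_1(V_0)$ maps onto a non-abelian free group, and $\pi_1(M)$ is not solvable.\medskip

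\noindent{\bf The Euler number is zero.} We now know that $M$ is a circle bundle. The fibre class of $V_0$ is not conjugate to its inverse, as $\rho$ does not vanish on it, so it is central in $\pi_1(V_0)$. In $\pi_1(M)$, the centralizer of an element outside $\langle z\rangle$ is abelian. So this class is $z^k$ for some $k\neq0$. Rescale $\rho$ on each $V_0$ so that $\rho(z^k)=k$.

Each component $N$ of $M'$ receives from its boundary tori two classes in $H^1(N;\R)\simeq\R^2$. Both vanish on the direction of the flow, so they are proportional. They take the same non-zero value on a suitable power of $z$, so they are equal. By the Mayer--Vietoris sequence, $\rho$ extends to a class in $H^1(M;\R)$, which takes the value $1$ on $z$. The fibre thus has infinite order in $H_1(M;\Z)$. Hence the Euler number vanishes and $M=\Sigma\times\Sbb^1$.
\end{proof}

\section{Classification}\label{sec-cla}

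We no longer assume that $\FF$ is oriented.

\begin{thm}\label{main}
For a Lorentzian flow $\FF$ on a closed connected $3$-manifold $M$, the following are equivalent.
\begin{enumerate}
\item $\FF$ is transversely complete.
\item Up to finite cover, $\FF$ is Riemannian or smoothly equivalent to an algebraic Anosov flow.
\item On a connected finite cover where $\FF$ is oriented, no two hyperbolic closed orbits have opposite signs.
\item The leaf space of the lift of $\FF$ to $\wt M$ is Hausdorff.
\item $M$ is finitely covered by a torus bundle over the circle, or by a circle bundle with non-zero Euler number over a closed orientable surface of genus at least $2$.
\end{enumerate}
\end{thm}

\begin{proof}
The equivalence of 1 and 2 is \cite[Theorems 4.1 and 4.2]{BMT}. These theorems also list the flows concerned, up to finite cover: the algebraic Anosov flows, the linear flows on $\T^3$, the circle fibrations over $\T^2$, and the strong stable or unstable foliations of $\T^3_A$. All of them satisfy 3, 4 and 5. Each of 3 and 4 implies 2 by Theorem \ref{alternative}. Finally, both classes of bundles in 5 are stable under finite covers, so we may suppose $\FF$ oriented, and 5 implies 2 by Theorem \ref{bundles}.
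\end{proof}

In particular no Lorentzian flow on $\Sigma\times\Sbb^1$ is complete, so Theorem \ref{bundles} describes all the oriented ones.

\begin{cor}
Up to finite cover, a Lorentzian flow without closed leaves is a linear flow on $\T^3$ or a strong stable or unstable foliation of $\T^3_A$.
\end{cor}

\begin{proof}
It is Riemannian by Theorem \ref{alternative}, so it belongs to the above list.
\end{proof}

\begin{cor}
The oriented circle bundle with Euler number $e$ over the closed orientable surface $\Sigma$ of genus $g\ge2$ carries an oriented Lorentzian flow if and only if $e=0$ or $e$ divides $2g-2$.
\end{cor}

\begin{proof}
Examples are given by \cite[\S6.1]{BMT} and by the fibrewise covers of the geodesic flow. Conversely, if $e\ne0$ the flow is Anosov by Theorem \ref{main} and the list. Then $\GG_1$ has no compact leaf, so by (F1) its tangent bundle is isomorphic to the pull-back of $T\Sigma$. This bundle has the non-vanishing section $X$. By the Gysin sequence, $e$ divides $2g-2$.
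\end{proof}

On the same manifolds, geodesic completeness can be removed from the dual classification of \cite[\S5]{BMT}. We refer to that section for the definition of type II components.

\begin{cor}
Let $M$ satisfy condition 5 of Theorem \ref{main}. Up to finite cover, a codimension $1$ timelike totally geodesic foliation of a Lorentzian metric on $M$ is one of the following:
\begin{enumerate}
\item a foliation transverse to the fibres of a circle bundle over $\T^2$;
\item a foliation conjugate to a weak foliation of an algebraic Anosov flow;
\item a foliation of $\T^3_A$ with a compact leaf and with no Reeb or type II component.
\end{enumerate}
\end{cor}

\begin{proof}
The orthogonal flow is Lorentzian \cite[Proposition 5.4]{BMT}, hence transversely complete by Theorem \ref{main}. The foliations transverse to a transversely complete Lorentzian flow are shown to belong to this list in \cite[\S5]{BMT}: see the proof of Corollary 5.5 there, the discussion which follows it, and Proposition 5.6.
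\end{proof}

\end{document}
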